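# Essential conformal Lorentzian geometry without homogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alekseevsky–Galaev and Leistner–Mehidi–Zeghib proved that essential homogeneous, respectively locally homogeneous, conformal Lorentzian manifolds are conformally flat or conformal to plane waves. We remove the homogeneity assumption. On a dense open set, every conformal Lorentzian manifold is locally either a plane wave or carries a metric preserved by all local conformal maps. We deduce a global characterization of arbitrary plane waves. We also settle the conformally flat homogeneous case: a simply connected Lorentzian manifold with essential transitive conformal group is the Einstein universe or a complete homogeneous plane wave.

## 1. Introduction

Throughout, $(M,c)$ is a connected smooth conformal Lorentzian manifold of dimension $n+2\ge3$. *Flat* means conformally flat. The *conformal curvature* is the Weyl tensor $W$ if $n\ge2$ and the Cotton tensor if $n=1$. A group of conformal maps is *essential* if it preserves no metric in $c$.

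Let $S(u)$ be a smooth family of symmetric $n\times n$ matrices on an open interval $I$. The *plane wave* $X_S(I)$ is $I\times\mathbb R^n\times\mathbb R$ with the metric
$$g_S=2\,du\,dv+|dx|^2+\langle S(u)x,x\rangle\,du^2 .$$
The space $X_S:=X_S(\mathbb R)$ is geodesically complete. Let $M_{\rm pw}\subset M$ be the open set of points having a neighbourhood conformal to an open subset of a plane wave. It contains every flat open set.

A *dilation at $z$* is a local conformal diffeomorphism $f$ with $f(z)=z$ and $|\det df_z|\neq1$. It is *global* if $f\in\operatorname{Conf}(M)$. A dilation preserves no metric. If $\operatorname{Conf}(M)$ is transitive, it is essential exactly when it contains a dilation at every point: otherwise a scalar product at one point can be transported to an invariant metric.

### Previous results

* Alekseevsky and Galaev [AG] proved that a simply connected non-flat $M$ with a connected essential transitive conformal group is conformal to a complete homogeneous plane wave.
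* Leistner, Mehidi and Zeghib [LMZ] extended this to locally conformally homogeneous $M$. Either the local conformal maps preserve a metric, or $M$ is flat, or $M$ is locally conformal to a homogeneous plane wave.
* Neither theorem classifies the flat examples. Those with non-faithful isotropy representation were treated in [A2].
* In dimension four, the Bilyalov–Defrise-Carter theorem [DC], as made precise in [HS], does not need homogeneity. Under constancy assumptions on the Petrov type and the orbits, a conformal algebra is locally Killing for a rescaled metric, except in the flat and plane wave cases.
* On closed analytic non-flat manifolds, each single conformal vector field is locally Killing for some metric in $c$ [DFMPZ].

### New results

The first theorem makes no assumption on symmetry, topology or dimension.

**Theorem A.** *One can assign to every $(M,c)$ an open set $M_{\rm can}\subset M$ and a smooth metric $g_{\rm can}\in c|_{M_{\rm can}}$ such that the following hold.*

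1. *Every conformal diffeomorphism $U\to U'$ between open subsets of two such manifolds $M,M'$ maps $U\cap M_{\rm can}$ isometrically onto $U'\cap M'_{\rm can}$.*
2. *The sets $M_{\rm can}$ and $M_{\rm pw}$ are disjoint, and their union is dense in $M$.*
3. *If $(M,c)$ is real-analytic, then $M_{\rm pw}$ is empty or equal to $M$. If the conformal curvature vanishes nowhere and $M_{\rm pw}$ is dense, then $M_{\rm pw}=M$.*

So unless $M$ contains a piece of a plane wave, all its local conformal maps are isometries of one metric on a dense open set. If $M$ is locally conformally homogeneous, then $M=M_{\rm can}$ or $M=M_{\rm pw}$. This recovers the trichotomy of [LMZ] (see §5.1).

The second theorem replaces transitivity in [AG] by a condition on stabilizers alone, and allows any fundamental group.

**Theorem B.** *Suppose that the conformal curvature vanishes nowhere, or that $(M,c)$ is real-analytic and not flat. The following are equivalent.*

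* **(a)** *There is a global dilation at every point of $M$.*
* **(b)** *$M$ is conformal to some $X_S$, or to a quotient $X_S/\langle\gamma\rangle$ of the following kind. One has $\gamma(u,x,v)=(u+1,Ax,v)$ with $A\in O(n)$ and $S(u+1)=AS(u)A^{-1}$. Moreover, for each $u_0$, the values $y(u_0)$ of the solutions of*
$$y''=Sy,\qquad y(u+1)=Ay(u)$$
*fill $\mathbb R^n$.*

Quotients do occur, for example with $S=-4\pi^2\operatorname{diag}(1,4)$ and $A=\mathrm{Id}$.

The third theorem removes the non-flatness hypothesis from [AG].

**Theorem C.** *Suppose that $\operatorname{Conf}(M)$ is transitive and essential. Then the universal cover $\widetilde M$ is conformal to one of the following:*

* *the Einstein universe $(\mathbb R\times S^{n+1},-dt^2+g_{\rm round})$;*
* *a plane wave $X_S$ with $S(u)=e^{uC}S_0e^{-uC}$, where $S_0$ is symmetric and $C$ is skew.*

*All these spaces have essential transitive conformal groups. If $M$ is flat, there are exactly four possibilities for $\widetilde M$: the Einstein universe, $X_{-\mathrm{Id}}$, $X_0$ and $X_{\mathrm{Id}}$. If $M$ is not flat, then $M$ itself is as in Theorem B(b), with $S$ of the above form.*

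Section 6 shows that "dense" in A(2) and "every point" in B(a) cannot be improved.

The idea of extracting a hyperbolic element from an algebraic isotropy group is taken from [LMZ]. The weight computation in Lemma 3.3 adapts one in [AG]. The main theorems of those papers are not used.

## 2. Plane waves

We first recall standard facts, which can be checked by substitution (see also [BO, HoS]).

The hypersurfaces $u=\text{const}$ are called *fronts*. For $y''=Sy$ and $b\in\mathbb R$, the maps
$$h_{y,b}(u,x,v)=\big(u,\;x+y(u),\;v+b-\langle y'(u),x+\tfrac12y(u)\rangle\big)$$
form a Heisenberg group $H_S$ of isometries, transitive on each front. An *axis* is an image of $\ell_0=\{x=0,v=0\}$ under $H_S$. The group $H_S$ acts simply transitively on the axes, and every null vector with $du\ne0$ is tangent to an axis.

The maps $\delta_t(u,x,v)=(u,e^tx,e^{2t}v)$ are homotheties. Hence there is a dilation at every point of $M_{\rm pw}$. The generators of the flows $h\delta_th^{-1}$, $h\in H_S$, are called *Euler fields*.

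A *standard map* is a map
$$\Phi(u,x,v)=\Big(\psi(u),\ \lambda|\psi'|^{1/2}Ax,\ \varepsilon\lambda^2\big(v-\tfrac{\psi''}{4\psi'}|x|^2\big)\Big),$$
where $\psi$ is a diffeomorphism of intervals, $\varepsilon=\operatorname{sign}\psi'$, $\lambda>0$ and $A\in O(n)$. It preserves $\ell_0$ and commutes with $\delta_t$. It satisfies $\Phi^*g_{\tilde S}=\lambda^2|\psi'|g_S$, where
$$S=\psi'^2A^{-1}(\tilde S\circ\psi)A-\tfrac12\{\psi,u\}\,\mathrm{Id}\tag{1}$$
and $\{\psi,u\}$ is the Schwarzian derivative. In particular, $u$ can be reparametrized at will. We write $R_A(u,x,v)=(u,Ax,v)$.

Let $S^\circ$ be the trace-free part of $S$. The metric $g_S$ is flat if and only if $S^\circ=0$. Up to sign, its Weyl tensor is the Kulkarni–Nomizu product of $du^2$ and $\langle S^\circ dx,dx\rangle$. On any conformal manifold, the quartic form
$$T(X)=\operatorname{tr}\big((W(\cdot,X)X)^2\big)$$
is conformally invariant. On a plane wave,
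$$T=|S^\circ(u)|^2\,du^4.\tag{2}$$

Finally, let $g$ be any metric and $u$ a function with $du\neq0$. Then $du$ is parallel for $e^{2\varphi}g$ if and only if
$$\nabla du=\mathcal L(d\varphi),\qquad \mathcal L(\alpha):=\alpha\otimes du+du\otimes\alpha-g(\alpha,du)\,g.\tag{3}$$
The map $\mathcal L$ is injective: if $\mathcal L(\alpha)=0$, taking the trace gives $g(\alpha,du)=0$, and then $\alpha=0$. So a metric in $c$ that makes $du$ parallel is locally unique up to a constant factor.

**Lemma 2.1** (compare [HoS]). *Let $F$ be a conformal embedding of an open set $U\subset X_S(I)$ into $X_{\tilde S}(\tilde I)$. Suppose that $W\neq0$ on a dense subset of $U$. Then near each point $F=h\circ\Phi$, with $h\in H_{\tilde S}$ and $\Phi$ standard. If $U=X_S(I)$, this holds globally. Moreover, $F$ maps germs of Euler fields to germs of Euler fields.*

*Proof.* By (2) and continuity, $F$ preserves $\ker du$, so locally $u\circ F=\psi(u)$. After precomposing with the inverse of a standard map, we may assume $u\circ F=u$. By (3), $F$ is then a homothety. After precomposing with some $\delta_t$, it is an isometry, and so it preserves $\partial_v=\operatorname{grad}u$.

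Choose $h_1\in H_S$ mapping a point $z_0\in\ell_0$ to the given point. Choose $h_2\in H_{\tilde S}$ such that $F_1=h_2^{-1}Fh_1$ fixes $z_0$ and the vector $\partial_u$ at $z_0$. Then $dF_1=dR_A$ at $z_0$ for some $A\in O(n)$.

The coordinate fields are parallel along the geodesic $\ell_0$, and
$$(u,x,v)=\exp_{(u,0,0)}(x^i\partial_i+v\partial_v).$$
Hence $F_1=R_A$ near $z_0$, and $F=h_2(R_Ah_1^{-1}R_A^{-1})R_A$ has the required form. If $U=X_S(I)$, each step is global.

For the last assertion, apply the result to $F\circ h$ with $h\in H_S$, and use that standard maps commute with $\delta_t$. ∎

The next lemma is in the spirit of [A1].

**Lemma 2.2.** *Suppose that, in coordinates centred at $z\in M$, the field*
$$X=(1-a)u\partial_u+x^i\partial_i+(1+a)v\partial_v,\qquad 0\le a\le1,$$
*is conformal. Then $z\in M_{\rm pw}$.*

*Proof.* Work on a small cube, and take $g\in c$ with determinant $-1$ in these coordinates. Since $\operatorname{div}X=n+2$, we have $L_Xg=2g$.

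Say that a function $f$ has weight $k$ if $Xf=kf$. A smooth function of negative weight vanishes, because backward orbits of $X$ are relatively compact in the cube. If $a=0$, all first derivatives of the coefficients of $g$ have weight $-1$, so $g$ is flat.

Let $a>0$. The coefficients $g_{vv},g_{vi},g_{uv},g_{ij},g_{ui},g_{uu}$ have weights $-2a,-a,0,0,a,2a$. The derivative $\partial_i$ lowers the weight by $1$, and $\partial_v$ lowers it by $1+a$. Therefore
$$g=2\beta\,du\,dv+\langle\Gamma dx,dx\rangle+2\langle r+Bx,dx\rangle du+(\mu v+H)\,du^2 .$$
Here $\beta,\Gamma,r,B,\mu$ depend only on $u$, and $H(u,x)$ is a polynomial of degree at most $2$ in $x$. Since $g$ is Lorentzian, $\beta\ne0$ and $\Gamma$ is positive definite.

We now make the following substitutions. Each preserves this form and the earlier normalizations.

1. Multiply $v$ by a function of $u$ and reparametrize $u$, to get $\mu=0$ and $\beta=1$.
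2. Make a $u$-dependent linear change of $x$, to get $\Gamma=\mathrm{Id}$. A further rotation $x=R(u)\tilde x$ with $R'=-\frac12(B-B^{\mathsf T})R$ makes $B$ symmetric.
3. Take $v+\langle r,x\rangle+\frac12\langle Bx,x\rangle$ as the new $v$. This removes the $dx\,du$ terms.
4. Write $H=\langle Sx,x\rangle+2\langle l,x\rangle+k$. Substitute the formula for $h_{y,0}$ with $y''=Sy+l$, which removes $l$. Then add a function of $u$ to $v$ to remove $k$.

The result is $g_S$. ∎

**Lemma 2.3.** *Let $u$ be a function with $du\ne0$ on a connected open set $U\subset M$, and let $g\in c|_U$. Call a point good if it has a plane wave chart whose fronts are level sets of $u$. Suppose that good points are dense in $U$, or that $g,u$ are analytic and some point is good. Then all points of $U$ are good.*

*Proof.* Near a good point, a standard map makes $u$ the first coordinate. So near such a point $du$ is null, $\nabla du$ lies in the image of $\mathcal L$, and $\alpha=\mathcal L^{-1}(\nabla du)$ is closed. By continuity or analyticity, these statements hold on $U$.

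The local metrics $e^{2\varphi}g$ with $d\varphi=\alpha$ share a Levi-Civita connection $\hat\nabla$ on $U$, for which $du$ is parallel. Near good points they are constant multiples of plane wave metrics. Hence
$$\hat R(X,Y)=0,\qquad\hat\nabla_X\hat R=0\qquad(X,Y\in\ker du)$$
near good points, and so on all of $U$. These conditions are the classical characterization of the metrics that are locally of the form $g_S$, with the given parallel null field equal to $\partial_v$ (see [AG, §3] or [LMZ, §3.1]). ∎

### Proof of Theorem A(3)

*Nowhere vanishing curvature.* Suppose that $M_{\rm pw}$ is dense. Then $n\geq2$, since three-dimensional plane waves are flat.

At each point of $M_{\rm pw}$, $W$ is the Kulkarni–Nomizu product of $\theta^2$, for a nonzero null covector $\theta$, and a trace-free form on $\ker\theta/\mathbb R\theta^\sharp$. This is a closed condition, because the set of null directions at a point is compact. So it holds on all of $M$.

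Since $W\ne0$, the form $T$ is everywhere a nonzero fourth power. Thus locally $T=\theta^4$ for a smooth one-form $\theta$. By (2), $\theta$ is closed on a dense set, hence closed. Apply Lemma 2.3 to its local primitives.

*Analytic case.* We may assume that $M$ is simply connected and not flat, and that $M_{\rm pw}\neq\emptyset$. We use two known theorems.

* On a simply connected analytic conformal manifold, germs of conformal vector fields extend to global analytic conformal fields [Am].
* On a non-flat analytic Lorentzian manifold of dimension at least three, a conformal vector field is linearizable near each of its zeros [FM, Theorem 1.2].

Extend the field $\partial_v$ of one plane wave chart to a global field $Z$. By analyticity, $Z$ is null and $Z^\flat\wedge dZ^\flat=0$.

Suppose that $Z$ has a zero. Its linear part $A\in\mathfrak{co}(1,n+1)$ there has totally null image, so $A$ has rank at most one. Its kernel then contains a non-null vector, which forces $A$ to be skew. Skew maps have even rank, so $A=0$. By linearizability $Z\equiv0$, a contradiction.

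So $Z^\perp$ defines an analytic foliation. The set of points having a plane wave chart with fronts tangent to $Z^\perp$ is open and nonempty. It is closed by Lemma 2.3. ∎

## 3. The canonical metric

### 3.1. The Cartan connection

Write $\mathbb R^{2,n+2}=\langle e_1,e_2\rangle\oplus E\oplus\langle e_1^*,e_2^*\rangle$. Here the two planes are totally null, $\langle e_i,e_j^*\rangle=\delta_{ij}$, and $E$ is Euclidean and orthogonal to both. Identify $\mathfrak s=\mathfrak{so}(2,n+2)$ with bivectors by $(\xi\wedge\eta)w=\langle\xi,w\rangle\eta-\langle\eta,w\rangle\xi$.

Let $P\subset O(2,n+2)$ be the stabilizer of the ray $\mathbb R_{>0}e_1^*$. Define $\chi:P\to\mathbb R_{>0}$ by $pe_1^*=\chi(p)^{-1}e_1^*$. The subspace $\mathfrak n=e_1\wedge(\mathbb Re_2^*\oplus E\oplus\mathbb Re_2)$ is complementary to $\mathfrak p$. On the Minkowski space $V=\mathfrak s/\mathfrak p$, an element $p\in P$ acts as $\chi(p)$ times an isometry.

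For $a\ge0$, let $D_a\in\mathfrak p$ act on $e_1,e_2,E,e_2^*,e_1^*$ by $1,a,0,-a,-1$. Its eigenvalues on $\mathfrak n$ are $1-a,1,\dots,1,1+a$. More generally, if $A\in\mathfrak p$ and $d\chi(A)=1$, then the real parts of the eigenvalues of $A$ on $V$ have this form for a unique $a\ge0$. We then say that $A$ has *type $a$*.

**Lemma 3.1.** *Let $Q\subset P$ be the stabilizer of a vector or a subspace in an algebraic representation, and suppose $\chi(Q)\ne\{1\}$. Then, after conjugation in $P$, its Lie algebra $\mathfrak q$ contains some $D_a$. If $\mathfrak q$ contains an element of type at most $1$, we can take $a\le1$.*

*Proof.* The group $Q$ has finite index in a real algebraic group. So it has finitely many components, and $\mathfrak q$ is closed under real Jordan decomposition. The first fact gives an $A\in\mathfrak q$ with $d\chi(A)=1$.

For any such $A$, the hyperbolic part $A_h$ lies in $\mathfrak q$ and has the same type $a$. It is diagonalizable over $\mathbb R$, and $A_he_1^*=-e_1^*$. Choose an eigenvector with eigenvalue $1$ whose product with $e_1^*$ is $1$. On the Lorentzian orthogonal complement of these two null vectors, $A_h$ is zero or a boost. So $A_h$ is $P$-conjugate to $D_a$. ∎

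The structure $c$ determines a principal $P$-bundle $\pi:\hat M\to M$ with a normal Cartan connection $\omega:T\hat M\to\mathfrak s$. Local conformal maps and vector fields correspond to local automorphisms and infinitesimal automorphisms of $(\hat M,\omega)$ [ČS, §1.6].

Fix $b\in\hat M$ over $z$. The map $X\mapsto\omega_b(\hat X)$, where $\hat X$ is the lift of $X$, embeds the germs of conformal fields at $z$ linearly in $\mathfrak s$. The fields vanishing at $z$ are those mapped into $\mathfrak p$.

We give the germs the negative of the usual bracket. If one of two fields vanishes at $z$, their bracket agrees with the bracket in $\mathfrak s$. This follows from $\omega([\hat X,\hat Y])=\hat X(\omega(\hat Y))$ and equivariance.

If $X$ corresponds to $D_a$, its lifted flow sends $\exp_b(\xi)$ to $\exp_b(\operatorname{Ad}(e^{tD_a})\xi)\,e^{tD_a}$. So in the chart $\pi\circ\exp_b|_{\mathfrak n}$,
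$$X=(1-a)u\partial_u+x^i\partial_i+(1+a)v\partial_v.\tag{4}$$

Let $m=\dim\mathfrak s$, and let $E_1,\dots,E_m$ be a frame of $\omega$-constant vector fields. Let $K_r$ consist of the curvature function $\hat M\to\Lambda^2\mathfrak s^*\otimes\mathfrak s$ and its derivatives along the $E_j$ up to order $r$. Put $K=K_{m+1}$. This map takes values in an algebraic $P$-module $\mathbb U$ that depends only on $n$. It satisfies $K(bp)=p^{-1}K(b)$ and is preserved by lifts of conformal maps.

Let $\mathcal K_r=\ker dK_r$. Call $z\in M$ *regular* if the dimensions of $\mathcal K_0,\dots,\mathcal K_{m+1}$ and of $d\pi(\mathcal K_{m+1})$ are constant over a neighbourhood of $z$. By semicontinuity, the regular points form a dense open set.

The next lemma is the Frobenius theorem of Nomizu and Gromov (see [Pe]). We include its short proof.

**Lemma 3.2.** *If $b$ lies over a regular point $z$, then $\ker d_bK$ is the set of values $\hat X(b)$, where $X$ runs over the germs of conformal fields at $z$.*

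*Proof.* Lifts of conformal fields annihilate $K$. For the converse, note that near $b$ we have $\mathcal K_r=\mathcal K_{r+1}$ for some $r\le m$, by counting dimensions.

Define a connection on $T\hat M$ by $\nabla_{E_j}Y=[E_j,Y]$. Its parallel fields are exactly the fields preserving $\omega$. If $[E_i,E_j]=c_{ij}^kE_k$, its curvature is
$$R(E_i,E_j)Y=-(Yc_{ij}^k)E_k.$$
This vanishes for $Y\in\mathcal K_0$, since the $c_{ij}^k$ are components of $-K_0$ up to additive constants.

If $Y$ is a section of $\mathcal K_r=\mathcal K_{r+1}$, then
$$[E_j,Y]K_r=E_j(YK_r)-Y(E_jK_r)=0.$$
So $\mathcal K_r$ is a parallel subbundle on which the connection is flat. Each of its vectors therefore extends to a local parallel field. ∎

### 3.2. Saddle points

**Lemma 3.3.** *Let $\mathfrak k$ be a Lie algebra of germs of conformal fields at $z$ whose values span $T_zM$, and let $\mathfrak h=\mathfrak k\cap\mathfrak p$. Suppose that $\mathfrak h$ contains $D=D_a$ with $a>1$, and contains no element of type at most $1$. Then $\mathfrak k$ has an abelian subalgebra mapping isomorphically onto $T_zM$. This subalgebra consists of the translations in a conformal Minkowski coordinate system near $z$.*

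*Proof.* First, $\mathfrak h$ acts faithfully on $V$. An element of $\mathfrak p$ acting trivially on $V$ has the form $e_1^*\wedge\zeta$, where we regard $\zeta$ as a vector of $V$. Suppose such an element lies in $\mathfrak h$, with $\zeta\neq0$. Its bracket with an element of $\mathfrak k$ of value $y\in V$ lies in $\mathfrak h$. Up to sign, this bracket acts on $V$ by
$$w\mapsto\langle\zeta,y\rangle w+\langle\zeta,w\rangle y-\langle y,w\rangle\zeta.$$
If $\zeta$ is not null, taking $y$ proportional to $\zeta$ gives an element of type $0$. If $\zeta$ is null, taking $y$ null with $\langle\zeta,y\rangle=1$ gives an element of type $1$. Both are excluded.

Thus $\mathfrak h\subset\mathfrak{co}(V)$. The operator $\operatorname{ad}D$ is diagonalizable on $\mathfrak k\subset\mathfrak s$. Its weights on $\mathfrak h$ lie in $\{0,\pm a\}$, and its weights on $\mathfrak k/\mathfrak h$ are $1-a,1,1+a$. These two sets are disjoint. So the sum $\mathfrak m$ of the last three weight spaces is a complement to $\mathfrak h$. Write
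$$\mathfrak m\cong V=\mathbb Rq\oplus E\oplus\mathbb Rp,\qquad\langle p,q\rangle=1,$$
in order of increasing weight.

The weights of $[\mathfrak m,\mathfrak m]$ lie in $\{2-a,2,2+a\}$. For $a>1$ and $a\ne2$, none of these is a weight of $\mathfrak k$, so $\mathfrak m$ is abelian.

Now let $a=2$. Then $\mathfrak h$ and $\mathfrak m$ are the even and odd parts of $\mathfrak k$, and $q,E,p$ have weights $-1,1,3$. We have $\mathfrak h_0\subset\mathbb RD\oplus\mathfrak{so}(E)$, since otherwise $\mathfrak h_0$ would contain an element of type $0$. Also $\mathfrak h_2=\{N_w:w\in E'\}$ for a subspace $E'\subset E$, where
$$N_wq=w,\qquad N_wy=-\langle w,y\rangle p\quad(y\in E),\qquad N_wp=0.$$
By weights, for $y,y'\in E$,
$$[p,y]=0,\quad[p,q]=N_{w_0},\quad[y,q]=\phi(y)D+R_y,\quad[y,y']=N_{\beta(y,y')},$$
with $R_y\in\mathfrak{so}(E)$ and $w_0,\beta(y,y')\in E'$.

The Jacobi identities for $(y,q,p)$ and for $(N_w,y,q)$, with $w\in E'$, give
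$$3\phi(y)=-\langle w_0,y\rangle,\qquad \beta(y,w)=\langle w,y\rangle w_0-2\phi(y)w-R_yw.$$
Put $y=w=w_0$ and take the product with $w_0$. This gives $\frac53|w_0|^4=0$. Hence $w_0=0$, $\phi=0$, and $\beta(y,w)=-R_yw$.

The Jacobi identity for $(y,y',q)$ now gives $\beta(y,y')=R_yy'-R_{y'}y$. Consequently
$$R_wy=2R_yw\qquad(w\in E',\ y\in E).\tag{5}$$
The Jacobi identity on $E$ says that the cyclic sum of $\langle\beta(y,y'),y''\rangle$ vanishes. Substituting the formula for $\beta$ yields
$$\langle\beta(y,y'),y''\rangle=-\langle R_{y''}y,y'\rangle.$$
Since $\beta$ takes values in $E'$, we get $R_y=0$ for $y\perp E'$. By (5), $R_wy=0$ for $w\in E'$ and $y\perp E'$. For $w,y\in E'$, applying (5) twice gives $R_wy=4R_wy$. So $R=0$ and $\beta=0$, and $\mathfrak m$ is abelian.

Finally, take coordinates in which $\mathfrak m$ consists of the constant fields. The metric in $c$ with determinant $-1$ is invariant under these fields, so it has constant coefficients. ∎

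**Proposition 3.4.** *Let $b$ lie over a regular point $z\notin M_{\rm pw}$. Then $\chi$ is trivial on the stabilizer $Q$ of $K(b)$ in $P$.*

*Proof.* Suppose not. Let $\mathfrak k$ be the algebra of all germs of conformal fields at $z$. By Lemma 3.2, $\mathfrak q=\mathfrak k\cap\mathfrak p$. By Lemma 3.1, after moving $b$ in its fibre, $\mathfrak k$ contains a field $X$ of the form (4).

If $\mathfrak q$ has an element of type at most $1$, we may take $a\le1$. Lemma 2.2 then gives $z\in M_{\rm pw}$, a contradiction.

Otherwise $a>1$, so the linear part $dX_z$ is invertible. Near $z$, the field $X$ is a section of the distribution $d\pi(\ker dK)$, which has constant rank. Let $\alpha$ be a one-form annihilating this distribution. Differentiating $\alpha(X)=0$ at $z$ gives $\alpha_z\circ dX_z=0$, so $\alpha_z=0$. The distribution is therefore all of $TM$ near $z$.

By Lemma 3.2, the values of $\mathfrak k$ span $T_zM$. By Lemma 3.3, $M$ is flat near $z$, again a contradiction. ∎

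### 3.3. Proof of Theorem A(1) and A(2)

We use two facts of semialgebraic geometry.

* A semialgebraic equivalence relation has a semialgebraic set of representatives [vdD, Ch. 6, §1].
* The domain of a semialgebraic function has a finite partition into smooth embedded submanifolds, on each of which the function is smooth [BCR, §2.9 and Ch. 9].

The set
$$Y=\{w\in\mathbb U:\ \chi\text{ is trivial on }\operatorname{Stab}_P(w)\}$$
is semialgebraic and $P$-invariant. Choose, once for each $n$, a semialgebraic set $\Sigma$ of representatives of the $P$-orbits in $Y$. Define
$$s:Y\to\mathbb R_{>0},\qquad s(p\sigma)=\chi(p)\quad(p\in P,\ \sigma\in\Sigma).$$
By the definition of $Y$, this function is well defined. It is semialgebraic, and $s(pw)=\chi(p)s(w)$.

Let $M_{\rm can}$ be the set of points having a neighbourhood over which $K$ takes values in $Y$ and $s\circ K$ is smooth. Each $b\in\hat M$ identifies $T_{\pi(b)}M$ with $V$. This gives a scalar product $g_b$ in the conformal class, and $g_{bp}=\chi(p)^{-2}g_b$. Therefore
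$$g_{\rm can}=s(K(b))^{-2}\,g_b$$
depends only on $\pi(b)$, and is a smooth metric on $M_{\rm can}$.

Lifts of conformal maps preserve $\omega$ and $K$, which proves (1). It follows that there is no dilation at a point of $M_{\rm can}$. Hence $M_{\rm can}\cap M_{\rm pw}=\emptyset$.

For density, let $U$ be a nonempty open set disjoint from $M_{\rm pw}$. Shrink it so that all its points are regular. By Proposition 3.4, $K(\pi^{-1}U)\subset Y$. Partition $Y$ into finitely many submanifolds $Y_i$ on which $s$ is smooth. The locally closed sets $K^{-1}(Y_i)$ cover $\pi^{-1}U$, so one of them contains a nonempty open set $O\subset\pi^{-1}U$.

The function $s\circ K$ is smooth on $O$, and by equivariance on $\pi^{-1}(\pi O)$. Thus $\pi(O)\subset U\cap M_{\rm can}$. ∎

## 4. Proof of Theorem B

**(b) implies (a).** On $X_S$, use the maps $h\delta_th^{-1}$ with $h\in H_S$. In the quotient case, $\gamma$ commutes with $\delta_t$ and with every $h_{y,b}$ such that $y(u+1)=Ay(u)$. By hypothesis these $h_{y,b}$ act transitively on each front. So the corresponding conjugates of $\delta_t$ descend to dilations at all points.

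**(a) implies (b).** By (a), $M_{\rm can}=\emptyset$. Theorem A gives $M_{\rm pw}=M$. In particular $n\ge2$, and $W\ne0$ on a dense set. Property (a) passes to the universal cover, so in Steps 1 and 2 we assume that $M$ is simply connected. A *slab* is an open subset of $M$ conformal to a whole $X_S(J)$.

*Step 1: every point lies in a slab.* Let $f$ be a global dilation at $z$. Replace it by $f^2$ or $f^{-2}$, so that its Jacobian at $z$ is less than $1$.

In a plane wave chart, Lemma 2.1 gives $f=h\Phi$ near $z$, where $\psi$ is increasing and fixes $u(z)$. By (2), $\psi$ preserves the measure $|S^\circ|^{1/2}du$. This measure has full support, so $\psi=\mathrm{id}$. Hence $\Phi=R_A\delta_{-t}$ with $t>0$. By (1), $A$ commutes with $S(u)$ on an interval around $u(z)$.

Conjugation by $\Phi$ sends $h_{y,b}$ to $h_{e^{-t}Ay,\,e^{-2t}b}$. The operators $1-e^{-t}A$ and $1-e^{-2t}$ are invertible. So we can solve
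$$h\Phi=h_1\Phi h_1^{-1}$$
for $h_1=h_{y_1,b_1}$, first for $y_1$ and then for $b_1$.

After changing the chart by $h_1$, we have $f=\Phi$ near $z$, and $z\in\ell_0$. Let $\kappa:J\times B\to M$ be the inverse chart, where $B$ is a small ball about $0$ in the variables $(x,v)$. The maps $f^{-k}\kappa\Phi^k$ on the increasing sets $\Phi^{-k}(J\times B)$ are compatible conformal embeddings. Together they embed $X_S(J)$ in $M$.

*Step 2: $M$ is a complete plane wave.* By Lemma 2.1, overlapping slabs have the same germs of Euler fields at common points. An Euler field of a slab is determined by its germ at any point. So these germs form a covering space of $M$. As $M$ is simply connected, there is a global vector field that restricts to an Euler field on every slab.

Its flow $\varphi_t$ is complete and preserves each slab. Its zero set $\ell$ is a one-dimensional submanifold that meets each slab in an axis. The map $r=\lim_{t\to-\infty}\varphi_t$ is a smooth retraction of $M$ onto $\ell$. Thus $\ell$ is connected and simply connected, so $\ell\cong\mathbb R$, and $r$ becomes a function $u:M\to\mathbb R$.

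Each slab $U$ is open and flow-invariant, so $U=r^{-1}(U\cap\ell)=u^{-1}(J)$ for an interval $J$. Using $H_S$ and a standard map, choose coordinates on $U$ with first coordinate $u$ and with $U\cap\ell=\ell_0$. By Lemma 2.1, the transition maps have the form $(u,\lambda Ax,\lambda^2v)$ with $\lambda$ and $A$ constant.

Cover $\mathbb R$ by a chain of such intervals in which only consecutive intervals meet. Adjust the charts successively so that all transition maps are the identity. This identifies $M$ with some $X_S$.

*Step 3: quotients.* Now let $M=X_S/\Gamma$, where $\Gamma$ is the deck group. We claim that every point $z\in X_S$ lies on a $\Gamma$-invariant axis.

Lift a global dilation to a dilation $f$ at $z$. It normalizes $\Gamma$. Apply the argument of Step 1, using the global form of Lemma 2.1. After taking a power and conjugating by $H_S$, we have $f=R_A\delta_{-t}$ on all of $X_S$, with $t>0$ and $z\in\ell_0$.

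Write $\gamma\in\Gamma$ as $h\Phi$. Along a sequence $k\to\infty$ with $A^k\to\mathrm{Id}$,
$$f^k\gamma f^{-k}=(f^khf^{-k})\,R_A^k\Phi R_A^{-k}\longrightarrow\Phi$$
pointwise. A convergent sequence of deck transformations is eventually constant. So $\gamma=f^{-k}\Phi f^k$ for some $k$, and $\gamma$ preserves $\ell_0$. This proves the claim.

Take one invariant axis as $\ell_0$. The group $\Gamma$ acts freely and properly on it, so $\Gamma$ is trivial or infinite cyclic. In the second case, reparametrize $u$ so that a generator $\gamma$ acts on $\ell_0$ by $u\mapsto u+1$. By Lemma 2.1 and (1),
$$\gamma(u,x,v)=(u+1,\lambda Ax,\lambda^2v),\qquad S(u+1)=AS(u)A^{-1}.$$
The axis $h_{y,b}\ell_0$ is invariant exactly when $\gamma$ commutes with $h_{y,b}$, that is, when
$$y(u+1)=\lambda Ay(u),\qquad\lambda^2b=b.$$
An invariant axis through $(0,0,1)$ has $b=1$, so $\lambda=1$. The invariant axes through the points $(u_0,x,0)$ give the remaining condition in (b). ∎

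## 5. Proof of Theorem C

The listed plane waves are homogeneous under $H_S$ and the isometries $(u,x,v)\mapsto(u+s,e^{sC}x,v)$, and they admit the dilations $\delta_t$. The Einstein universe is homogeneous, and it admits lifts of the dilations $e^{tD_a}$ of the quadric described in §5.2. It remains to prove the classification.

### 5.1. The non-flat case

By homogeneity the conformal curvature vanishes nowhere, so Theorem B applies. Reparametrize $u$ so that $\widetilde M=X_S(I)$ with $|S^\circ|=1$. By Lemma 2.1 and (2), every conformal transformation is $h\Phi$ with $\psi(u)=\pm u+s$. In particular, it is a homothety.

The identity component of $\operatorname{Conf}(\widetilde M)$ is transitive and acts on $u$ by translations. Hence $I=\mathbb R$. By (1), the closed subgroup
$$\{(s,A)\in\mathbb R\times O(n):\ S(u+s)=AS(u)A^{-1}\text{ for all }u\}$$
projects onto $\mathbb R$. So it contains a one-parameter subgroup $(s,e^{sC})$, and $S(u)=e^{uC}S(0)e^{-uC}$.

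If the deck group is nontrivial, its generator translates $u$. The reparametrization in Step 3 of §4 can then be taken linear, and this preserves the form of $S$. This proves the non-flat case.

The same normalization works locally. If $M=M_{\rm pw}$ is non-flat and locally conformally homogeneous, then local conformal maps are homotheties between charts with $|S^\circ|=1$. Composing with dilations turns them into isometries. These plane waves are therefore locally isometrically homogeneous, as in [LMZ].

### 5.2. The flat case

We may assume that $M$ is simply connected. Let $\mathrm{Ein}$ be the projectivized null cone of $\mathbb R^{2,n+2}$. Its universal cover is the Einstein universe.

By Liouville's theorem there is a developing map $M\to\mathrm{Ein}$, equivariant under a homomorphism $\rho:\operatorname{Conf}(M)\to PO(2,n+2)$. By homogeneity, it is a covering onto an open orbit $\Omega$ of a connected group.

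Let $\mathfrak g\subset\mathfrak s$ be the Lie algebra of the stabilizer of $\Omega$, and let $N$ be the normalizer of $\mathfrak g$. The set $\Omega$ is a component of the set where $\mathfrak g$ spans the tangent space. So the identity component of $N$ preserves $\Omega$, and $N$ has Lie algebra $\mathfrak g$. The group $N$ contains the image of $\rho$, hence a dilation at each point of $\Omega$. By Lemma 3.1 we may assume
$$o=[e_1^*]\in\Omega,\qquad D_a\in\mathfrak g,$$
where either $a\le1$ or $\mathfrak g\cap\mathfrak p$ has no element of type at most $1$.

For $p\in\mathrm{Ein}$, let $\operatorname{Min}(p)=\mathrm{Ein}\setminus\mathbb P(p^\perp)$ be the associated Minkowski chart. For a totally null plane $\Pi$, the set $\mathrm{Ein}\setminus\mathbb P\Pi$ is partitioned into the *$\Pi$-fronts*
$$(\mathrm{Ein}\cap\mathbb P(p^\perp))\setminus\mathbb P\Pi,\qquad p\in\mathbb P\Pi.$$
For $p\in\mathbb P\Pi$, the chart $\operatorname{Min}(p)$ is the union of all $\Pi$-fronts but one.

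For $\Pi=\langle e_1,e_2\rangle$, put $e(u)=\cos u\,e_1+\sin u\,e_2$, and define $e^*(u)$ similarly. The map
$$(u,x,v)\mapsto\big[e^*(u)+x-\tfrac12|x|^2e(u)+v\,e'(u)\big]\tag{6}$$
is a conformal covering $X_{-\mathrm{Id}}\to\mathrm{Ein}\setminus\mathbb P\Pi$. It maps fronts onto $\Pi$-fronts and intertwines $\delta_t$ with $e^{tD_1}$.

**Claim.** *Either $\Omega=\mathrm{Ein}$, or $\Omega$ is a union of $\Pi$-fronts for some $\Pi$.*

We use the following consequence of transitivity.

> (†) If $\mathfrak g$ preserves $\Pi$ and $\Omega$ contains one $\Pi$-front, then $\Omega$ is a union of $\Pi$-fronts.

*Case 1: $\Omega$ contains some $\operatorname{Min}(p)$.* Suppose $\Omega\ne\mathrm{Ein}$. The linear span $L$ of $\mathrm{Ein}\setminus\Omega$ is nonzero, $\mathfrak g$-invariant, and contained in $p^\perp$.

Suppose that $L$ is nondegenerate. The invariant quadratic form $q_L(\xi)=\langle\mathrm{pr}_L\xi,\mathrm{pr}_L\xi\rangle$ is not a multiple of the ambient form. So it does not vanish on any open part of the null cone. By transitivity it vanishes nowhere over $\Omega$. Normalizing $|q_L|=1$ then defines a $\mathfrak g$-invariant metric on $\Omega$. This contradicts $D_a\in\mathfrak g$.

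So $L\cap L^\perp$ is an invariant null line $p'$ or an invariant totally null plane $\Pi$. The open orbit $\Omega$ misses every invariant set with empty interior.

* For a line, we get $\operatorname{Min}(p)\subset\Omega\subset\operatorname{Min}(p')$. This forces $p=p'$ and $\Omega=\operatorname{Min}(p)$.
* For a plane, $\Omega$ misses $\mathbb P\Pi$, so $\Pi\subset p^\perp$. Since $\Pi^\perp/\Pi$ is definite, $p\in\mathbb P\Pi$. Now (†) applies.

*Case 2: $a\neq1$.* If $a<1$, then $D_a$ acts linearly on $\operatorname{Min}([e_1])=\exp(\mathfrak n)\,o$ with positive eigenvalues. So $\Omega$ contains this chart.

If $a>1$, then Lemma 3.3 and Liouville's theorem show that $\mathfrak g$ contains the translation algebra of a Minkowski chart containing $o$. Again $\Omega$ contains this chart. In both cases we are in Case 1.

*Case 3: $a=1$.* Let $\Pi=\langle e_1,e_2\rangle$ and $\Pi^*=\langle e_1^*,e_2^*\rangle$. Each $\Pi$-front meets the circle $\mathbb P\Pi^*$ in one point, and by (6) the flow $e^{-tD_1}$ contracts the front to that point. So $\Omega$ contains the front through every point of $\Omega\cap\mathbb P\Pi^*$. This set contains $o$.

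The element $D_1$ grades $\mathfrak s$ and $\mathfrak g$, with
$$\mathfrak s_2=\Lambda^2\Pi,\quad\mathfrak s_1=\Pi\wedge E,\quad\mathfrak s_{-1}=\Pi^*\wedge E,\quad\mathfrak s_{-2}=\Lambda^2\Pi^*.$$
Since $\mathfrak g$ maps onto $V$, it contains $Z=e_1\wedge e_2$, and $\mathfrak g_1\ne0$. If $\mathfrak g_{-1}=\mathfrak g_{-2}=0$, then $\mathfrak g$ preserves $\Pi$ and (†) applies.

Otherwise $\mathfrak g_{-1}\ne0$, because $\operatorname{ad}(e_1^*\wedge e_2^*)$ is injective on $\mathfrak s_1$. Take a nonzero $\xi=e_1^*\wedge w_1+e_2^*\wedge w_2\in\mathfrak g_{-1}$. Since $\xi\Pi^*=0$, the element $[\xi,[\xi,Z]]\in\mathfrak g_0$ acts on $\Pi^*$ as $\xi^2Z$. Its matrix there is
$$-\big(\langle w_i,w_j\rangle\big)\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
This matrix is nonzero, has trace zero, and has nonnegative determinant. So it is elliptic or nilpotent, and its flow on $\mathbb P\Pi^*$ has an orbit that omits at most one point.

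The nonempty invariant open set $\Omega\cap\mathbb P\Pi^*$ contains that orbit. Thus $\Omega$ contains all $\Pi$-fronts but at most one, and we are in Case 1. This proves the claim.

If $\Omega=\mathrm{Ein}$, then $M$ is the Einstein universe. Otherwise, by (6), $M\cong X_{-\mathrm{Id}}(I)$, where $I=\mathbb R$ or $I$ has length at most $\pi$.

If $I$ is bounded, translate it so that its right endpoint is $\pi/2$, and apply (1) with $\psi=\tan u$. If the length is $\pi$, we obtain $X_0$. If it is smaller, we obtain $X_0((0,\infty))$ after a translation. This space is conformal to $X_{\mathrm{Id}}$, by (1) with $\psi=e^{2u}$.

The four spaces are distinct. Indeed, the complements of their developing images are respectively empty, a projective line, a light cone, and a set with nonempty interior. ∎

## 6. Sharpness

**The exceptional set in Theorem A can be a hypersurface.** For $n\ge2$, consider on $M=\mathbb R^{n+2}$ the analytic metric
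$$g=2\,du\,(dv+x_1^2\,dx_2)+|dx|^2.$$
The translations in all variables except $x_1$, and the reflection $x_1\mapsto-x_1$, are isometries. The maps $(u,x,v)\mapsto(e^{-t}u,e^tx,e^{3t}v)$ are homotheties. So the conformal group is transitive on $\{x_1\ne0\}$, and there is a global dilation at every point of $\{x_1=0\}$.

At the origin, the only nonzero curvature component, up to symmetries, is $R_{211u}=\pm1$. Hence $\mathrm{Ric}_{2u}=\pm1$ and $W_{2uuv}=\pm1/n\neq0$.

By (2), a conformal map fixing a point of $M_{\rm pw}$ at which $W\ne0$ has $1$ or $-1$ as an eigenvalue there. The homotheties above have no such eigenvalue for $t\neq0$, so $0\notin M_{\rm pw}$. Theorem A now gives
$$M_{\rm pw}=\emptyset,\qquad M_{\rm can}=\{x_1\neq0\}.$$
In particular, "transitive" in [AG] and in Theorem C cannot be weakened to "having a dense open orbit".

**A dense set of points does not suffice in Theorem B.** Let $n\ge2$ and $S=\operatorname{diag}(1,0,\dots,0)$, and remove the line $\{u=0,\ x=0\}$ from $X_S$. The complement is invariant under $\delta_t$ and under all $h_{y,b}$ with $y(0)=0$. These maps give a global dilation at every point with $u\ne0$. The complement is analytic and has nowhere vanishing Weyl tensor. But it is homotopy equivalent to $S^n$, so it is not among the manifolds in B(b).

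Finally, the Einstein universe shows that Theorem B needs some curvature hypothesis.
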